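# Strip free energies from loop equations and Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Hock and Marchal computed the topological recursion free energies of the mirror curves of strip geometries. Their proof rests on the $x$–$y$ swap theorem, its logarithmic extension, and a formula for the change of the free energy under the swap. We give a short proof from the definition of the recursion that uses none of these. One contour identity shows that the free energy is bounded in the framing, hence constant. The same identity evaluates it at infinite framing.

## 1. The theorem

### Definitions

Let $dx$ be a rational 1-form on $\mathbb P^1$ whose zeros are finite and simple. Near each zero $p$, let $y$ be holomorphic with $dy(p)\neq0$, and let $z\mapsto\bar z$ be the local involution preserving $x$. A bar always denotes pull-back by this involution.

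Put $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $I=\{z_1,\dots,z_n\}$ and $2g-1+n>0$, topological recursion [2] defines
$$
\omega_{g,n+1}(z_0,I)=\sum_p\operatorname*{Res}_{z=p}\frac{\frac12\int_{\bar z}^{z}\omega_{0,2}(z_0,\cdot)}{(y-\bar y)\,dx}\,Q_{g,I}(z),\tag{1}
$$
$$
Q_{g,I}(z)=\omega_{g-1,n+2}(z,\bar z,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\bar z,I_2),
$$
where terms containing $\omega_{0,1}$ are omitted. For $g\ge2$ the free energy is
$$
F_g=\frac1{2-2g}\sum_p\operatorname*{Res}_{p}\Phi\,\omega_{g,1},\qquad d\Phi=y\,dx .
$$

Call $\omega_{g,n}$ *stable* if $2g-2+n>0$. We quote only the basic properties from [2]: stable forms are symmetric, have poles only at the zeros of $dx$, and have no residues.

Let $S(v)=(e^{v/2}-e^{-v/2})/v$, and define $b_h(c)$ by
$$
\frac{c}{S(v/c)}=\sum_{h\ge0}b_h(c)\,v^{2h}.
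$$
For $c=0$ both sides are read as $0$. The $B_k$ are the Bernoulli numbers.

### Statement

**Theorem.** Let $a_1,\dots,a_N\in\mathbb C^*$ be distinct, let $c_1,\dots,c_N\in\mathbb C^*$, and let $t\in\mathbb C\setminus\{0,-\sum c_i\}$. Put
$$
x=x_t=t\log z+\sum_{i=1}^Nc_i\log(1-z/a_i),\qquad y=\log z,
$$
and assume that the zeros of $dx$ are simple. Then for $g\geq2$
$$
F_g=\frac12\sum_{i,j=1}^N\ell_{ij}\sum_{h=0}^g b_h(c_i)\,b_{g-h}(c_j),\qquad
\ell_{ij}=\begin{cases}\operatorname{Li}_{3-2g}(a_i/a_j),&i\ne j,\\[2pt] B_{2g-2}/(2-2g),&i=j.\end{cases}\tag{2}
$$

The strip curve of [1] is
$$
x=\log\frac{\prod_{j=0}^s(1-\beta_jz)}{\prod_{i=1}^r(1-\alpha_iz)}-(1+f)\log(-z),\qquad y=\log z .
$$
Up to an additive constant in $x$, this is the case $t=-1-f$, with weight $1$ at each $1/\beta_j$ and weight $-1$ at each $1/\alpha_i$. Our hypotheses become those of [1]: distinct nonzero parameters, simple ramification, and $f\notin\{-1,s-r\}$. Since $[v^{2g}]S(v)^{-2}=-B_{2g}/(2g(2g-2)!)$, formula (2) becomes
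$$
\begin{aligned}
F_g=\frac{B_{2g}}{2g\,(2g-2)!}\bigg[&\frac{1+r+s}{2}\,\frac{B_{2g-2}}{2g-2}-\sum_{1\le i<j\le r}\operatorname{Li}_{3-2g}\Big(\frac{\alpha_i}{\alpha_j}\Big)\\
&-\sum_{0\le i<j\le s}\operatorname{Li}_{3-2g}\Big(\frac{\beta_i}{\beta_j}\Big)+\sum_{i=1}^r\sum_{j=0}^s\operatorname{Li}_{3-2g}\Big(\frac{\beta_j}{\alpha_i}\Big)\bigg].
\end{aligned}
$$
This is the Main Result of [1], where the two indices in the last summand are printed interchanged.

### Previous proofs

The most direct proof I know is that of Banerjee, Hock and Marchal [1]. It ends with a residue calculation, which it reaches through three substantial theorems:

- the universal $x$–$y$ swap formula of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [3];
- its extension to logarithmic topological recursion [4], proposed by Hock [5];
- Hock's formula for the difference between the free energy and its dual [6].

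An indirect route combines the remodeling theorem [7, 8, 9] with the topological vertex on a strip [10]. The constant term was conjectured by Bouchard and Sułkowski [11] and proved for $\mathbb C^3$ in [12] through Hodge integrals. Hock, Marchal and Orantin [13] (cited from memory) obtain the same expression from a new definition of free energies for the logarithmic recursion. Here we use the ordinary definition, as [1] does.

### What is new

The new step is to vary the framing $t$ over the whole Riemann sphere. We show that $F_g$ has no pole in $t$, and that at $t=\infty$ the recursive terms disappear. This replaces all three theorems above. No dual recursion, variational formula, intersection theory or previously known free energy is used. The argument also allows arbitrary weights $c_i$ at no extra cost.

Some ingredients are known, and we prove them here in the form we need.

- Proposition 1 says that the linear and quadratic loop equations [14] imply the higher ones. This is due to [15]; see also [3, §5]. Our proof uses closure under operator products, a standard idea in the theory of $W$-constraints (see e.g. [16]).
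- Reading the higher loop equations as a recursion that behaves well in families is the idea of [17]. Moments on fixed contours are used to control a degeneration in [18], where they come from the swap formula.
- For $c_i=\pm1$, the final residue (10) is the one evaluated in the appendix of [1].

## 2. Loop equations

### Notation

All series in $\hbar$ and $u$ are formal, and analytic statements about them are meant coefficientwise. Write $\partial=d/dx$ and
$$
W(z_1,\dots,z_n)=\sum_{g:\,(g,n)\ne(0,1)}\hbar^{2g-2+n}\,\frac{\omega_{g,n}(z_1,\dots,z_n)}{dx(z_1)\cdots dx(z_n)} .
$$
Introduce commuting symbols $J(z)$. For a set $I$ of distinct points that are neither zeros nor poles of $dx$, put $J_I=\prod_{z\in I}J(z)$ and
$$
\langle J_I\rangle=\sum_{\text{partitions }\pi\text{ of }I}\ \prod_{K\in\pi}W(K).
$$
Extend the bracket linearly, and set $Y=y+\hbar J$.

A *field* is a polynomial in $\hbar,Y,\partial Y,\partial^2Y,\dots$. To insert a monomial into a bracket at a point $z$, do the following.

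1. Place its factors at distinct points $w_i$ near $z$.
2. Subtract $(x(w_i)-x(w_j))^{-2}$ from every factor $W(w_i,w_j)$. This removes all poles on the diagonals.
3. Apply the derivatives and set every $w_i=z$.

Polynomials in $J$ and its derivatives are inserted in the same way.

Suppose fields $A,A'$ are inserted at nearby points $w,z$, and put $v=x(w)-x(z)$. Split the same double pole off each two-point factor $W$ that links $A$ to $A'$. This gives **Wick's rule** for the Laurent expansion of $A(w)A'(z)$ in $v$ inside brackets. One sums over all ways of pairing some $Y$'s of $A$ with some $Y$'s of $A'$. Each pair is replaced by $\hbar^2v^{-2}$, differentiated as its two members were. The unpaired factors are Taylor expanded at $z$. The coefficients of the expansion are again fields.

Define fields $E_m$ by
$$
E=\sum_{m\ge0}u^mE_m=\exp\big(uS(\hbar u\partial)Y\big)=\exp\Big(\frac1\hbar\int_{-\epsilon}^{\epsilon}Y(x+v)\,dv\Big),\qquad \epsilon=\frac{\hbar u}2 .
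$$
Thus $E_0=1$, $E_1=Y$, $E_2=Y^2/2$ and $E_3=Y^3/6+\hbar^2\partial^2Y/24$.

**Proposition 1.** For every zero $p$ of $dx$ and every $I$,
$$
\operatorname*{Res}_{z=p}\,\langle E(z)J_I\rangle\,dx=0 .
$$

*Proof.* Normalize $x(p)=0$. Consider polynomials $A$ in $\hbar$, $\partial^kY$ and $\partial^k\bar Y$ that are symmetric under $Y\leftrightarrow\bar Y$, where $Y$ is inserted at $z$ and $\bar Y$ at $\bar z$. Then $\langle A\,J_I\rangle$ is a meromorphic function of $x=x(z)$ near $0$. Call $A$ *regular* if this function is holomorphic at $0$ for every $I$.

The residue in question equals $\operatorname{Res}_{x=0}\langle(E+\bar E)J_I\rangle\,dx$. So it suffices to show that every $E_m+\bar E_m$ is regular.

*Step 1: $Y+\bar Y$ and $Y\bar Y$ are regular.* Let $\omega=\omega_{g,n+1}(z,I)$ be stable. The form $\zeta=Q_{g,I}/((y-\bar y)dx)$ satisfies $\bar\zeta=-\zeta$. Hence the term of (1) at $p$ equals $\operatorname{Res}_{z=p}\frac{dz_0}{z_0-z}\zeta(z)$, which is the principal part of $\zeta$. So $\omega=\zeta+\varphi$ with $\varphi$ holomorphic at $p$. The same holds for $\omega_{0,2}$, with $Q=\zeta=0$. Therefore
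$$
\frac{\omega+\bar\omega}{dx}=\frac{\varphi+\bar\varphi}{dx},\qquad
\frac{Q_{g,I}}{dx^2}+\frac{y\bar\omega+\bar y\omega}{dx}=\frac{y\bar\varphi+\bar y\varphi}{dx}.
$$
Both right sides are holomorphic, because an invariant holomorphic 1-form vanishes at $p$. The brackets $\langle(Y+\bar Y)J_I\rangle$ and $\langle Y\bar YJ_I\rangle$ are linear combinations of such left sides and of $y+\bar y$ and $y\bar y$, with coefficients independent of $z$.

*Step 2: if $A$ and $A'$ are regular, so is every coefficient of the Wick expansion of $A(w)A'(z)$.* Put $x'=x(w)$. For large $M$, the function
$$
G(x',x)=(x'-x)^M\langle A(w)A'(z)J_I\rangle
$$
is holomorphic for small nonzero $x$ and $x'$.

Regularity of $A$ says that $\int x'^k\langle A(w)J_K\rangle\,dx'=0$ on a small circle about $0$, for all $k\ge0$ and all $K$. These identities survive the operations that build $A'(z)$ from $J$'s: linear combinations, derivatives and merging of points. So for each fixed $x\neq0$, $G$ is holomorphic at $x'=0$. Its double Laurent series therefore has no negative powers of $x'$. By the same argument it has none of $x$.

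Thus $G$ is holomorphic at $(0,0)$, and the Taylor coefficients of $G(x+v,x)$ in $v$ are holomorphic at $x=0$.

*Step 3: $Y^3+\bar Y^3$ is regular.* Put $P=Y+\bar Y$. If $A$ is a regular polynomial in $Y$ and $\bar Y$, then $PA$ is the coefficient of $v^0$ in $P(w)A(z)$, so it is regular. Now use $Y^3+\bar Y^3=P^3-3PY\bar Y$.

*Step 4: induction on $m$.* Pairing $Y(w)$ with $E(z)$ multiplies $E$ by $\hbar\rho$, where
$$
\rho=\int_{-\epsilon}^{\epsilon}\frac{dv'}{(v-v')^2}=\frac1{v-\epsilon}-\frac1{v+\epsilon}
$$
is expanded in powers of $\epsilon/v$. So Wick's rule gives $Y^3(w)E(z)=(Y(x+v)+\hbar\rho)^3E$.

We have $\rho^2=(v-\epsilon)^{-2}+(v+\epsilon)^{-2}-\rho/\epsilon$, and $\rho^3$ is even in $v$. With $Y_\pm=Y(x\pm\epsilon)$, the coefficient of $v^{-1}$ is therefore
$$
\Big(3\hbar(Y_+^2-Y_-^2)+3\hbar^2(\partial Y_++\partial Y_-)-3\hbar^2\,\frac{Y_+-Y_-}{\epsilon}\Big)E
=6\hbar^2\,\partial\Big(\frac{\partial E}{\partial u}-\frac Eu\Big).
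$$
The equality follows from $\partial E=\hbar^{-1}(Y_+-Y_-)E$ and $\partial E/\partial u=\frac12(Y_++Y_-)E$.

Products of fields on different sheets have no pole at $v=0$. Taking the coefficient of $u^m$, we get
$$
[v^{-1}]\ (Y^3+\bar Y^3)(w)\,(E_m+\bar E_m)(z)=6\hbar^2m\,\partial(E_{m+1}+\bar E_{m+1}).
$$
A meromorphic function of $x$ with holomorphic derivative is holomorphic. So by Steps 2 and 3, regularity passes from $m$ to $m+1$ for every $m\ge1$. The case $m=1$ is Step 1, and $m=0$ is trivial. ∎

**Changes of variables.** Replacing $(x,y)$ near a zero of $dx$ by
$$
(x/\kappa,\ \kappa y+\lambda x+\mu),\qquad \kappa\in\mathbb C^*,\quad \lambda,\mu\in\mathbb C,\tag{3}
$$
does not change (1). It changes $\Phi$ by a polynomial in $x$, and $\operatorname{Res}_p x^k\omega_{g,1}=0$ by Step 1. So it does not change $F_g$ either. In particular, the branches of the logarithms are irrelevant.

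## 3. A contour identity

Let $\langle A(z)\rangle_I$ be the part of $\langle A(z)J_I\rangle\prod_{z_k\in I}dx(z_k)$ that comes from partitions with no block contained in $I$. Group all partitions by the union of their blocks contained in $I$. Induction on $|I|$ then shows that Proposition 1 also holds for $\langle E\rangle_I$.

Let $D\subset\mathbb P^1$ be a closed disc on which $y$ is a coordinate vanishing at the centre $a$. Suppose that $dx$ has no zero on $\partial D$, and no pole in $D$ except possibly a simple pole at $a$. Put $c=\operatorname{Res}_a dx$ and write $\oint=\frac1{2\pi i}\int_{\partial D}$.

**Proposition 2.** If $I$ lies outside $D$ and $n=|I|$, then
$$
\oint\langle E\rangle_I\,dx=\delta_{n,0}\,\frac{c}{S(\hbar u/c)}.\tag{4}
$$

*Proof.* The zeros of $dx$ contribute nothing, by Proposition 1. This settles the case $c=0$.

If $c\ne0$, then $X=e^{x/c}$ is a coordinate at $a$, and $\partial=c^{-1}X\,d/dX$ preserves the holomorphic functions vanishing at $a$. The function $y$ is of this kind, and so is any holomorphic form divided by $dx$. Moreover, $\omega_{0,2}-dX_1dX_2/(X_1-X_2)^2$ is holomorphic at $(a,a)$.

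Hence $\langle E\rangle_I$ is holomorphic at $a$, and the only factors that survive there come from
$$
\frac{dX_1\,dX_2}{(X_1-X_2)^2\,dx_1dx_2}-\frac1{(x_1-x_2)^2}=\partial_{x_1}\partial_{x_2}\log S\Big(\frac{x_1-x_2}{c}\Big),
$$
which joins two $J$'s of $E$. If $n>0$, the value at $a$ is therefore $0$. If $n=0$, it is the sum over complete pairings of the $J$'s in $E$, namely
$$
\exp\Big(\frac12\int_{-\epsilon}^{\epsilon}\!\int_{-\epsilon}^{\epsilon}\partial_{v_1}\partial_{v_2}\log S\Big(\frac{v_1-v_2}{c}\Big)\,dv_1dv_2\Big)=\frac1{S(\hbar u/c)}.
$$
Multiplying by $\operatorname{Res}_adx=c$ gives (4). ∎

We use two consequences of (4).

**Moments.** Give $\partial^jy$ and $\partial^{j-1}J$ *weight* $j$, for $j\ge1$. Substituting $Y=y+\hbar J$ in $E$ gives
$$
E=e^{uy}\Big(1+\hbar uJ+\sum_{k\ge2}\hbar^kR_k\Big),
$$
where $R_k$ is a homogeneous polynomial of weight $k$ in these variables, with coefficients in $\mathbb C[u]$. Let $\chi=2g-1+n>0$. The coefficient of $\hbar^{\chi+1}$ in (4) is
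$$
u\oint e^{uy}\,\omega_{g,n+1}(z,I)=\delta_{n,0}\,b_g(c)\,u^{2g}-\sum_{k=2}^{\chi+1}\oint e^{uy}\,[\hbar^{\chi+1-k}]\langle R_k\rangle_I\,dx.\tag{5}
$$
The right side involves only forms $\omega_{g',n'}$ with $2g'-2+n'<\chi$.

**Free energy.** Take $I=\varnothing$ and the coefficient of $u^3$ in (4). The right side is even in $u$, and $\langle\partial^2Y\rangle dx$ is exact, so $\oint\langle Y^3\rangle dx=0$. Since $\oint y^3dx=0$, this says
$$
\oint\big\langle y^2J+\hbar\,yJ^2+\tfrac13\hbar^2J^3\big\rangle\,dx=0 .
$$
Write $dx=\theta+\tau\,dy$ with $\tau$ constant, and put $\Psi=\int_a^z y\,\theta$, which is holomorphic on $D$. We may take $\Phi=\Psi+\tau y^2/2$. The last identity then gives
$$
\sum_{p\in D}\operatorname*{Res}_p\Phi\,\omega_{g,1}=\oint\Psi\,\omega_{g,1}-\tau\oint\Big(\frac y2\,[\hbar^{2g-2}]\langle J^2\rangle+\frac16\,[\hbar^{2g-3}]\langle J^3\rangle\Big)dx.\tag{6}
$$

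## 4. The free energy does not depend on the framing

We now take the curve of the Theorem. Here
$$
dx_t=(t-\gamma(z))\,\frac{dz}z,\qquad \gamma(z)=\sum_i\frac{c_i\,z}{a_i-z},\qquad \gamma(0)=0,\quad\gamma(\infty)=-\sum_ic_i .
$$
Both sides of (2) are continuous in $(a_1,\dots,a_N,t)$ on the open set where the hypotheses hold. So we may assume that $\sum c_i/a_i\ne0$ and $\sum c_ia_i\ne0$, that is, $\gamma$ is unramified at $0$ and $\infty$.

Fix such $a_i$ and $c_i$. The hypotheses hold for all but finitely many $t$, and then the zeros of $dx_t$ form the fibre $\gamma^{-1}(t)$.

Each stable $\omega_{g,n}$ is rational in $(t,z_1,\dots,z_n)$. Indeed, since $t=\gamma(p)$, the Taylor coefficients at $p$ of $dx$, $dy$ and the involution are rational in $p$. By induction the residue in (1) is rational in $(p,z_0,I)$. Its sum over $p\in\gamma^{-1}(t)$ is then rational in $(t,z_0,I)$. Likewise $F_g$ is rational in $t$, as one sees by replacing $y$ with $y-y(p)$ near $p$.

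**Proposition 3.** Let $t_0\in\mathbb P^1$. Every stable $\omega_{g,n}$ is holomorphic in $t$ at $t_0$ when its arguments avoid $\gamma^{-1}(t_0)$, and $F_g$ is bounded near $t_0$. Consequently $F_g$ is independent of $t$.

*Proof.* Choose small disjoint discs $D$ centred at the points $a\in\gamma^{-1}(t_0)$. For $t$ near $t_0$ they contain all zeros of $dx_t$. On each disc use (3) to replace $(x,y)$ by the following pair $(\xi,\eta)$, for which $d\xi=\theta+\tau\,d\eta$:

| centre | $\xi$ | $\eta$ | $\theta$ | $\tau$ |
|---|---|---|---|---|
| $a\in\mathbb C^*$ | $x_t$ | $\log(z/a)$ | $dx_0$ | $t$ |
| $a\in\{0,\infty\}$ | $x_t/(t_0-t)$ | $x_{t_0}-x_{t_0}(a)$ | $-dz/z$ | $1/(t_0-t)$ |

In the second row $\eta=(t_0-t)y+x_t+\text{const}$. It is a coordinate at $a$ because $t_0-\gamma$ has a simple zero there.

In both rows $\eta$ and $\theta$ are independent of $t$, and $\theta$ has at most a simple pole, at $a$. So (5) and (6) hold on $D$ with $(\xi,\eta)$ in place of $(x,y)$, and with $c$ and $\Psi$ independent of $t$.

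As $t\to t_0$ there are two possibilities. Either $\tau\to\infty$, and we put $T=\tau$. Or $\tau$ stays bounded and $d\xi\to dx_{t_0}$, and we put $T=1$. In both cases $d\xi/T$ converges near $\partial D$ to a holomorphic form without zeros.

Let $R$ be homogeneous of weight $k$, and fix $I$ outside the discs. Suppose the stable forms occurring in $[\hbar^j]\langle R\rangle_I$ are holomorphic at $t_0$. Then
$$
[\hbar^j]\langle R\rangle_I\,d\xi=O(|T|^{1-k})\qquad\text{uniformly on }\partial D.\tag{7}
$$
To see this, replace $\xi$ by $\xi/T$ in the definition of $\langle R\rangle_I$, keeping $\eta$ and the forms $\omega$ fixed. The subtracted form $d\xi_1d\xi_2/(\xi_1-\xi_2)^2$ is unchanged, so $\langle R\rangle_I$ is multiplied by $T^k$. After this replacement every ingredient converges near $\partial D$, together with its derivatives.

We prove the first claim by induction on $\chi=2g-1+n$. By (5) and (7), each moment $\oint\eta^m\omega_{g,n+1}(z,I)$, $m\ge0$, is bounded as $t\to t_0$.

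Suppose $\omega_{g,n+1}$ had a pole at $t=t_0$. Its leading Laurent coefficient $\varpi$ would be a nonzero rational form with poles only at the centres. Boundedness of the moments gives $\oint\eta^m\varpi(z,I)=0$ for every $m\geq0$ and every disc. So for generic $I$ outside the discs, $\varpi(\cdot,I)$ is a holomorphic 1-form on $\mathbb P^1$, hence zero. Thus $\varpi=0$, a contradiction.

Finally, $\tau=O(|T|)$, while $J^2$ and $J^3$ have weights $2$ and $3$. By (7), the right side of (6) is bounded on each disc. So $F_g$ is bounded near every point of $\mathbb P^1$, and it is constant by Liouville's theorem. ∎

## 5. Evaluation at infinite framing

Take $t_0=\infty$. The centres are the $a_i$. On the disc at $a_i$ we have $\eta=\log(z/a_i)$, $c=c_i$ and $T=\tau=t$.

### The limiting forms

By Proposition 3 the stable forms have limits $\omega^\infty_{g,n}$, with poles only at the $a_i$. By (7), the sum on the right of (5) tends to zero. Hence
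$$
\operatorname*{Res}_{z=a_i}e^{u\eta}\,\omega^\infty_{g,n+1}(z,I)=\delta_{n,0}\,b_g(c_i)\,u^{2g-1}.
$$
So the stable forms $\omega^\infty_{g,n}$ with $n\geq2$ have no poles and vanish. The principal part of $\omega^\infty_{h,1}$ at $a_i$ is $b_h(c_i)\,(2h-1)!\,\eta^{-2h}d\eta$.

For $h\ge1$, the function $\operatorname{Li}_{1-2h}$ is rational, vanishes at $0$ and $\infty$, and has its only pole at $1$. The generating series of the Bernoulli numbers gives
$$
\operatorname{Li}_{1-2h}(e^\eta)=\Big(\frac d{d\eta}\Big)^{2h-1}\frac{e^\eta}{1-e^\eta}=\frac{(2h-1)!}{\eta^{2h}}-\frac{B_{2h}}{2h}+O(\eta^2),\tag{8}
$$
and shows that this function is even in $\eta$. In particular $\ell_{ij}=\ell_{ji}$. Put
$$
L_h(z)=\sum_jb_h(c_j)\operatorname{Li}_{1-2h}(z/a_j),\qquad h\ge0 .
$$
Comparing principal parts gives $\omega^\infty_{h,1}=L_h\,dz/z$ for $h\geq1$. Also $L_0=-x_0$.

Let $h+k=g$ with $h\ge1$ and $k\geq0$. The $(2h-2)$-th derivative of $L_k$ in $\eta$ is $\sum_jb_k(c_j)\operatorname{Li}_{3-2g}(z/a_j)$. Taking its constant term at $a_i$, and using (8) for $j=i$, we get
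$$
(2h-2)!\,[\eta^{2h-2}]L_k=\sum_jb_k(c_j)\,\ell_{ij}.\tag{9}
$$
For $k=0$ the left side refers to the power series $L_0+c_i\log\eta$.

### The limit of the free energy

Let $t\to\infty$ in (6). The $J^3$ term tends to zero by (7). Since $g\geq2$, the form $\omega_{g-1,2}$ is stable and tends to zero, so
$$
t\,[\hbar^{2g-2}]\langle J^2\rangle\,dx_t=\frac{t}{dx_t}\Big(\omega_{g-1,2}(z,z)+\sum_{h=1}^{g-1}\omega_{h,1}\,\omega_{g-h,1}\Big)\longrightarrow\sum_{h=1}^{g-1}L_hL_{g-h}\,d\eta .
$$
As $F_g$ does not depend on $t$, we obtain
$$
(2-2g)F_g=\sum_i\operatorname*{Res}_{a_i}\Big(\Psi L_g-\frac\eta2\sum_{h=1}^{g-1}L_hL_{g-h}\Big)d\eta,\qquad d\Psi=-\eta\,dL_0 .\tag{10}
$$

Put $M_h=\sum_{i,j}b_h(c_i)\,b_{g-h}(c_j)\,\ell_{ij}$. By the symmetry of $\ell_{ij}$, we have $M_h=M_{g-h}$.

For $h\geq1$, the polar part of $L_h$ at $a_i$ is the single term $b_h(c_i)(2h-1)!\,\eta^{-2h}$. Also $[\eta^{2g-1}]\Psi=-\frac{2g-2}{2g-1}[\eta^{2g-2}]L_0$. So (9) gives
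$$
\sum_i\operatorname*{Res}_{a_i}\Psi L_g\,d\eta=-(2g-2)M_g .
$$
For $h,k\ge1$ with $h+k=g$, the product of the two polar parts contributes no residue, and (9) gives
$$
\sum_i\operatorname*{Res}_{a_i}\eta\,L_hL_k\,d\eta=(2h-1)M_h+(2k-1)M_k=(2g-2)M_h .
$$
Substituting in (10) and using $M_0=M_g$,
$$
F_g=M_g+\frac12\sum_{h=1}^{g-1}M_h=\frac12\sum_{h=0}^gM_h .
$$
This is (2), and the Theorem is proved. ∎

## References

1. S. Banerjee, A. Hock, O. Marchal, *GW/DT invariants and 5D BPS indices for strips from topological recursion*, arXiv:2508.15459.
2. B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), 347–452.
3. A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *A universal formula for the $x$–$y$ swap in topological recursion*, arXiv:2212.00320.
4. A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Log topological recursion through the prism of $x$–$y$ swap*, Int. Math. Res. Not. 2024, 13461–13487.
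5. A. Hock, *$x$–$y$ duality in topological recursion for exponential variables via quantum dilogarithm*, SciPost Phys. 17 (2024), 065.
6. A. Hock, *Symplectic (non-)invariance of the free energy in topological recursion*, Commun. Math. Phys. 406 (2025), 192.
7. V. Bouchard, A. Klemm, M. Mariño, S. Pasquetti, *Remodeling the B-model*, Commun. Math. Phys. 287 (2009), 117–178.
8. B. Eynard, N. Orantin, *Computation of open Gromov–Witten invariants for toric Calabi–Yau 3-folds by topological recursion, a proof of the BKMP conjecture*, Commun. Math. Phys. 337 (2015), 483–567.
9. B. Fang, C.-C. M. Liu, Z. Zong, *On the remodeling conjecture for toric Calabi–Yau 3-orbifolds*, J. Amer. Math. Soc. 33 (2020), 135–222.
10. A. Iqbal, A.-K. Kashani-Poor, *The vertex on a strip*, Adv. Theor. Math. Phys. 10 (2006), 317–343.
11. V. Bouchard, P. Sułkowski, *Topological recursion and mirror curves*, Adv. Theor. Math. Phys. 16 (2012), 1443–1483.
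12. V. Bouchard, A. Catuneanu, O. Marchal, P. Sułkowski, *The remodeling conjecture and the Faber–Pandharipande formula*, arXiv:1108.2689.
13. A. Hock, O. Marchal, N. Orantin, *Geometry of logarithmic topological recursion: dilaton equations, free energies and variational formulas*, preprint.
14. G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion, and applications*, arXiv:1303.5808.
15. P. Dunin-Barkowski, R. Kramer, A. Popolitov, S. Shadrin, *Loop equations and a proof of Zvonkine's $qr$-ELSV formula*, arXiv:1905.04524.
16. B. Bakalov, T. Milanov, *$W$-constraints for the total descendant potential of a simple singularity*, Compos. Math. 149 (2013), 840–888.
17. A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Degenerate and irregular topological recursion*, Commun. Math. Phys. 406 (2025), 94.
18. J. Chen, L. Chen, B. Fang, Z. Zong, *The conifold gap from the $x$–$y$ swap: local recursion, the formal quintic, and toric mirrors*, arXiv:2612.09808.
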